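\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\sE{{\cal E}} \def\sF{{\cal F}} \def\sL{{\cal L}}
\def\E{{\mathbb E}} \def\P{{\mathbb P}} \def\bR{{\mathbb R}}
\def\1{{\bf 1}} \def\K{{\bf K}} \def\J{{\bf J}}
\def\<{\langle} \def\>{\rangle} \def\eps{\varepsilon}

\begin{document}

\title{\Large\bf A direct proof of the $L^p$-independence of spectral bounds
for generalized non-local Feynman-Kac semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Z.-Q. Chen's criteria for the $L^p$-independence of
the spectral bounds of generalized non-local Feynman-Kac semigroups of a
symmetric Markov process $X$. It uses no Girsanov transform, gauge theorem or
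large deviation estimate. All the criteria follow from one identity: the
$L^\infty$-spectral bound is the minimum of the $L^2$-spectral bound and a
constant that depends only on $X$.
\end{abstract}

\section{Introduction}

The growth of a symmetric Feynman-Kac semigroup on $L^2$ is governed by a
quadratic form. Uniform bounds for exponential moments of additive functionals
depend instead on its growth on $L^\infty$. It is therefore useful to know
when the two rates agree.

Let $X$ be an $m$-symmetric Markov process on a Lusin space $E$. We perturb it
by three additive functionals: the zero energy part $N^u$ of $u(X_t)-u(X_0)$,
where $u$ is a bounded function in the extended Dirichlet space; the
continuous additive functional $A^\mu$ of a signed smooth measure $\mu$; and
the sum of a bounded symmetric function $F$ over the jumps of $X$. This gives
the semigroup
\begin{equation}\label{e:T}
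T_tf(x)=\E_x\Big[\exp\Big(N^u_t+A^\mu_t+\sum_{0<s\le t}F(X_{s-},X_s)\Big)
f(X_t)\Big],
\end{equation}
whose spectral bounds are
$$
\lambda_p=\lambda_p(X,u+\mu+F):=-\lim_{t\to\infty}\frac1t\log\|T_t\|_{p,p},
\qquad 1\le p\le\infty .
$$
Under the Kato class conditions \eqref{e:H} below, Chen
\cite[Theorem 4.2]{C4} proved for transient irreducible $X$ that
$\lambda_\infty\ge\min\{\lambda_2,0\}$, with equality when $X$ is
conservative. Hence $\lambda_2\le0$ is sufficient for $\lambda_p$ to be
independent of $p$, and in the conservative case it is also necessary.
Theorems 4.1 and 4.3 of \cite{C4} give two conditions on $X$ under which
independence holds whatever the sign of $\lambda_2$. We derive all three
theorems from the identity
\begin{equation}\label{e:main}
\lambda_\infty=\min\{\lambda_2,\ \lambda_*(X)\},
\end{equation}
where $\lambda_*(X)\in[0,\infty]$, defined in \eqref{e:star}, does not depend
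on $u$, $\mu$ or $F$.

Earlier proofs of results of this kind follow one of two routes. Takeda
\cite{T}, Takeda and Tawara \cite{TT}, and De Leva, Kim and Kuwae \cite{DKK}
use Donsker-Varadhan large deviations, under Feller-type hypotheses. The other
route, which is free of such hypotheses, goes through gaugeability. In
\cite{C4}, a Girsanov transform from \cite{CZ} removes $N^u$ and reduces the
problem to \cite{C3}. There a second Girsanov transform removes $F$, and the
remaining case is settled by the analytic characterization of gaugeability in
\cite{C}. Each transform has to be shown to preserve the Kato classes. Chen,
Kim and Kuwae \cite{CKK} later extended the gaugeability method to unbounded
$u$ and to processes that need not be irreducible. For L\'evy processes with
non-negative potentials, a different argument, which separates small and large
jumps, appears in \cite{KMPW}.

Our proof stays with the original process and works at a fixed time $t$. Up to
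conjugation by $e^u$, the operator $T_t$ sends as much mass into sets shrinking
to $\emptyset$ as the transition operator $P_t$ does (Theorem \ref{T:beta}).
On the other hand, the $L^\infty$-spectral radius of a positive operator is at
most the larger of this mass and its $L^2$-spectral radius (Lemma
\ref{L:op}). These two facts give \eqref{e:main}.

Several ingredients are borrowed. The mass just mentioned is a version,
modulo $m$-null sets, of Wu's measure of non-compactness $\beta_\tau$
\cite{Wu}. Wu's tools have been applied to killed Feynman-Kac semigroups in
\cite{GLNW}. Lemma \ref{L:op} is an elementary relative of the formulas for the
essential spectral radius in \cite{We,Wu,H}, and its proof iterates an
inequality of Doeblin-Fortet type \cite{DF}. The conjugation by $e^u$ is also
used in \cite{CZ,C4}, and Lemma \ref{L:exp} is a standard exponential
supermartingale estimate. Our contribution is the comparison in Lemma
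\ref{L:tail} and Theorem \ref{T:beta}, and the observation that it suffices
for \eqref{e:main}. We keep the conditions of \cite{C4} on $u$, $\mu$ and $F$,
and do not treat the wider classes of \cite{CKK}.

Section \ref{S:2} lists the standard facts that we use and proves one property
of the Kato class $\K_\infty(X^{(1)})$. Section \ref{S:3} compares $T_t$ with
$P_t$. Identity \eqref{e:main} and the criteria of \cite{C4} are proved in
Section \ref{S:4}, and Section \ref{S:5} contains examples.

\section{Kato classes and additive functionals}\label{S:2}

Throughout, $m$ is a $\sigma$-finite Borel measure with full support on a Lusin
space $E$, and $X$ is an $m$-symmetric Borel standard process on $E$. Its
lifetime, semigroup, generator, Dirichlet form and extended Dirichlet space are
denoted by $\zeta$, $P_t$, $\sL$, $(\sE,\sF)$ and $\sF_e$; see \cite{CF,FOT}.
Functions on $E$ vanish at the cemetery. We write $L^p$ for $L^p(E;m)$, with
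norm $\|\cdot\|_p$ and operator norm $\|\cdot\|_{p,p}$.

As in \cite{C4}, we assume that the resolvent kernels of $X$ are absolutely
continuous with respect to $m$. By \cite[Theorem 4.2.4]{FOT}, $P_t(x,\cdot)$
then has a density $p(t,x,\cdot)$ for all $t>0$ and $x\in E$. Irreducibility
and transience, the other standing assumptions of \cite{C4}, are not imposed.

For a signed smooth measure $\mu$, let $A^\mu$ be the continuous additive
functional with Revuz measure $\mu$. Let $(N,H)$ be a L\'evy system of $X$, and
let $\mu_H$ be the Revuz measure of $H$. The following classes are those of
\cite{C,C4}; the symbol $X^{(1)}$ refers to $X$ killed at rate one.

\begin{defn}\label{D:K}
(i) A signed smooth measure $\mu$ is in $\K(X)$ if
$\sup_x\E_x[A^{|\mu|}_t]\to0$ as $t\to0$.

(ii) It is in $\K_\infty(X^{(1)})$ if for each $\eps>0$ there are $\delta>0$
and a Borel set $K$ with $|\mu|(K)<\infty$ such that
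$$
\sup_{x\in E}\E_x\Big[\int_0^\infty e^{-s}\1_{K^c\cup D}(X_s)\,dA^{|\mu|}_s
\Big]<\eps
\quad\hbox{for all Borel } D\subset K \hbox{ with } |\mu|(D)<\delta .
$$
We write $1\in\K_\infty(X^{(1)})$ when $m$ belongs to this class.

(iii) Let $F$ be a bounded Borel function on $E\times E$, zero on the diagonal
and extended by zero off $E\times E$. It is in $\J_\infty(X^{(1)})$ if
$\mu_{|F|}(dx):=\big(\int_E|F(x,y)|N(x,dy)\big)\mu_H(dx)$ is in
$\K_\infty(X^{(1)})$.
\end{defn}

We use three standard facts about additive functionals.

\medskip\noindent{\bf (F1) Khasminskii's lemma.}
One has $\K_\infty(X^{(1)})\subset\K(X)$ \cite[Proposition 2.3(i)]{C}, and the
additive functionals of these measures can be defined without exceptional set.
If $\nu\in\K(X)$ is non-negative, then $\sup_x\E_x[\exp(cA^\nu_t)]<\infty$ for
all $c,t>0$.

\medskip\noindent{\bf (F2) Fukushima's decomposition} \cite{CF,FOT}.
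For $u\in\sF_e$, always taken quasi-continuous,
$$u(X_t)-u(X_0)=M^u_t+N^u_t, \qquad t\ge0,$$
$\P_x$-a.s.\ for q.e.\ $x$. Here $M^u$ is a square integrable martingale
additive functional and $N^u$ is a continuous additive functional of zero
energy. The Revuz measure of $\<M^u\>$ is denoted by $\mu_{\<u\>}$.

\medskip\noindent{\bf (F3) Time reversal}
(\cite[Theorem 2.1]{Fi}, \cite[Section 1]{CFKZ}).
On $\{t<\zeta\}$, reversing the path on $[0,t]$ preserves $\P_m$ and leaves
$N^u_t$ and $A^\mu_t$ unchanged $\P_m$-a.e.

\medskip
We recall why the second assertion of (F3) holds in this generality. Given
$u\in\sF_e$, take $u_n$ in the domain of $\sL$ with $u_n\to u$ a.e.\ and
$\sE(u_n-u,u_n-u)\le2^{-n}$. Then
$\E_m[(M^{u_n}_t-M^u_t)^2]\le2^{1-n}t$, so $N^u_t$ is the $\P_m$-a.e.\ limit of
the reversal invariant integrals $N^{u_n}_t=\int_0^t\sL u_n(X_s)ds$. If
$\mu\ge0$ has finite energy and $1$-potential $w\in\sF$, then
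$A^\mu_t=\int_0^tw(X_s)ds-N^w_t$. Increasing limits and differences give the
general $A^\mu$.

The next lemma is the only place where Definition \ref{D:K}(ii) is used
directly. The notation $B_n\downarrow\emptyset$ means that the $B_n$ are
decreasing Borel subsets of $E$ with empty intersection.

\begin{lemma}\label{L:tail}
Let $\nu\in\K_\infty(X^{(1)})$ be non-negative, $t>0$ and
$B_n\downarrow\emptyset$. Then
$$
\lim_{n\to\infty}\ \sup_{x\in E}\E_x\big[A^\nu_t;\,X_t\in B_n\big]=0 .
$$
\end{lemma}

\begin{proof}
Fix $\eta\in(0,t)$ and put $h_n(y)=\sup_{\eta\le s\le t}P_s\1_{B_n}(y)$. By
symmetry, for every $y\in E$,
$$
P_s\1_{B_n}(y)=\int_{B_n}P_{s-\eta}\big(p(\eta,y,\cdot)\big)\,dm,
\qquad \eta\le s\le t .
$$
This decreases to $0$ as $n\to\infty$. It is continuous in $s$, because $P_s$
is strongly continuous on $L^1$. Hence $h_n$ is Borel, and
$h_n(y)\downarrow0$ for every $y$ by Dini's theorem.

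Let $a(s)=\sup_x\E_x[A^\nu_s]$. Splitting $A^\nu_t$ at time $t-\eta$ and using
the Markov property, we get
$$
\E_x[A^\nu_t;\,X_t\in B_n]
\le a(\eta)+\E_x\Big[\int_0^{t-\eta}P_{t-s}\1_{B_n}(X_s)\,dA^\nu_s\Big]
\le a(\eta)+\E_x\Big[\int_0^th_n(X_s)\,dA^\nu_s\Big].
$$
Given $\eps>0$, take $K$ and $\delta$ from Definition \ref{D:K}(ii). The sets
$D_n=K\cap\{h_n>\eps\}$ decrease to $\emptyset$ and $\nu(K)<\infty$, so
$\nu(D_n)<\delta$ for large $n$. Since $h_n\le\eps+\1_{K^c\cup D_n}$, the
right-hand side above is then at most $a(\eta)+\eps a(t)+\eps e^t$ for every
$x$. By (F1), this bound tends to $0$ as $\eps,\eta\to0$.
\end{proof}

\section{Generalized Feynman-Kac semigroup at a fixed time}\label{S:3}

From now on we assume, as in \cite{C4}, that $u\in\sF_e$ is bounded, $F$ is
bounded and symmetric, and
\begin{equation}\label{e:H}
\mu_{\<u\>}\in\K_\infty(X^{(1)}),\qquad \mu\in\K_\infty(X^{(1)}),\qquad
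F\in\J_\infty(X^{(1)}).
\end{equation}
Define
$$
W_t=-M^u_t+A^\mu_t+\sum_{0<s\le t}F(X_{s-},X_s),\qquad
C_t=\<M^u\>_t+A^{|\mu|}_t+A^{\mu_{|F|}}_t ,
$$
and $S_tf(x)=\E_x[e^{W_t}f(X_t)]$. By (F2), the semigroup \eqref{e:T} satisfies
\begin{equation}\label{e:sim}
T_tf=e^{-u}S_t(e^uf).
\end{equation}
The Revuz measure of $C$ is in $\K(X)$, and Lemma \ref{L:tail} applies to each
of the three terms of $C$.

\begin{lemma}\label{L:exp}
For every $\theta>0$ there is a constant $c_\theta>0$ such that
\begin{equation}\label{e:exp}
\E_x\big[\exp(\theta|W_t|-c_\theta C_t)\big]\le2
\qquad\hbox{for all } t\ge0 \hbox{ and q.e. } x .
\end{equation}
Consequently $k(t):=\sup_{s\le t}\big\|\E_\cdot[e^{2|W_s|}]\big\|_\infty$ is
finite for every $t>0$.
\end{lemma}

\begin{proof}
Let $V_t=[M^u]_t+A^{|\mu|}_t+\sum_{0<s\le t}|F(X_{s-},X_s)|$, where $[\,\cdot\,]$
denotes quadratic variation. By the definitions of $\<M^u\>$ and of a L\'evy
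system, $V-C$ is a martingale. Since $N^u$ is continuous, the jumps of $W$ are
bounded by $b=2\|u\|_\infty+\sup|F|$. Also $d[W]\le2(1+b)\,dV$.

Put $c_\theta=\theta+(1+b)\theta^2e^{\theta b}$ and
$Y=\exp(\pm\theta W-c_\theta C)$. It\^o's formula and the inequality
$e^z-1-z\le\frac12z^2e^{|z|}$ give
\begin{align*}
Y_t&\le1+\int_0^tY_{s-}\Big(\pm\theta\,dW_s
+\tfrac12\theta^2e^{\theta b}\,d[W]_s-c_\theta\,dC_s\Big)\\
&\le1+\int_0^tY_{s-}\big(\mp\theta\,dM^u_s+c_\theta\,d(V-C)_s\big).
\end{align*}
The last expression is a local martingale. It is non-negative, since it
dominates $Y$, and so it is a supermartingale. Thus $\E_x[Y_t]\le1$, and adding
the bounds for the two signs proves \eqref{e:exp}. Finally, for $s\le t$, the
Cauchy-Schwarz inequality and \eqref{e:exp} with $\theta=4$ give
$\E_x[e^{2|W_s|}]\le(2\,\E_x[e^{c_4C_t}])^{1/2}$, which is bounded by (F1).
\end{proof}

The usual interpolation argument now applies. Since $F$ is symmetric, the sum
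in \eqref{e:T} is invariant under time reversal. So (F3) gives
$\int gT_tf\,dm=\int fT_tg\,dm$ for $f,g\ge0$, and therefore
$\|T_t\|_{1,1}=\|T_t\|_{\infty,\infty}\le e^{2\|u\|_\infty}k(t)$. Apply the
Riesz-Thorin theorem between $1$ and $\infty$, and then between $p$ and its
conjugate exponent, for which the norms of $T_t$ agree. This yields
$\|T_t\|_{2,2}\le\|T_t\|_{p,p}\le\|T_t\|_{\infty,\infty}$. These norms are
submultiplicative and locally bounded in $t$, so the limits $\lambda_p$ exist,
and
\begin{equation}\label{e:order}
\lambda_\infty\le\lambda_p\le\lambda_2\qquad\hbox{for }1\le p\le\infty .
\end{equation}
As $u$ is bounded, \eqref{e:sim} shows that the semigroup $\{S_t\}$ has the
same spectral bounds. In particular, the spectral radius of $S_t$ on $L^p$ is
$e^{-t\lambda_p}$.

\begin{defn}
For a bounded positive operator $S$ on $L^\infty$, let
$$
\beta(S)=\sup_{B_n\downarrow\emptyset}\ \lim_{n\to\infty}\|S\1_{B_n}\|_\infty .
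$$
\end{defn}

\begin{thm}\label{T:beta}
For every $t>0$, $\beta(S_t)=\beta(P_t)$.
\end{thm}

\begin{proof}
Let $B_n\downarrow\emptyset$ and $\theta\ge1$. By convexity,
$|e^z-1|\le e^{|z|}-1\le\theta^{-1}e^{\theta|z|}$ for all real $z$. Hence, for
a.e.\ $x$,
\begin{align*}
|S_t\1_{B_n}(x)-P_t\1_{B_n}(x)|
&\le\frac1\theta\,\E_x\big[e^{\theta|W_t|};\,c_\theta C_t\le1\big]
+\E_x\big[e^{|W_t|};\,c_\theta C_t>1,\ X_t\in B_n\big]\\
&\le\frac{2e}\theta+\Big(k(t)\,c_\theta\,\E_x[C_t;\,X_t\in B_n]\Big)^{1/2}.
\end{align*}
Here we used \eqref{e:exp} for the first term, and the Cauchy-Schwarz and
Markov inequalities for the second. By Lemma \ref{L:tail}, the second term
tends to $0$ uniformly in $x$ as $n\to\infty$. Since $\theta$ is arbitrary,
$\|S_t\1_{B_n}-P_t\1_{B_n}\|_\infty\to0$.
\end{proof}

\section{$L^p$-independence of spectral bounds}\label{S:4}

It remains to pass from a fixed time to large times. This step involves no
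probability.

\begin{lemma}\label{L:op}
Let $S$ be a positive linear operator on $L^2+L^\infty$ that is bounded on
$L^2$ and on $L^\infty$, with spectral radii $\rho_2$ and $\rho_\infty$. Then
$\rho_\infty\le\max\{\rho_2,\beta(S)\}$.
\end{lemma}

\begin{proof}
Fix $r>\max\{\rho_2,\beta(S)\}$. There are a set $K$ with $m(K)<\infty$ and a
number $\delta>0$ such that
\begin{equation}\label{e:small}
S\1_{K^c}\le r,\qquad\hbox{and}\qquad
S\1_B\le r\ \hbox{ whenever } m(B)\le\delta .
\end{equation}
Indeed, $K$ exists because $m$ is $\sigma$-finite and $\beta(S)<r$. If no
$\delta$ existed, there would be sets $D_j$ with $m(D_j)\le2^{-j}$ and
$\|S\1_{D_j}\|_\infty>r$. The sets $\bigcup_{j\ge n}D_j$ decrease to a null
set, and after deleting it we would get $\beta(S)\ge r$.

For non-negative $f\in L^2\cap L^\infty$, the set
$B=\{f>\delta^{-1/2}\|f\|_2\}$ has measure at most $\delta$, and
$f\le\|f\|_\infty\1_B+\delta^{-1/2}\|f\|_2$. Hence
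\begin{equation}\label{e:DF}
\|Sf\|_\infty\le r\|f\|_\infty+\delta^{-1/2}\|S1\|_\infty\|f\|_2 .
\end{equation}
The functions $f_n=r^{-n}S^n\1_K$ are bounded in $L^2$, because $r>\rho_2$. So
\eqref{e:DF} gives $\|f_{n+1}\|_\infty\le\|f_n\|_\infty+c$ with $c$ independent
of $n$, and thus $\|f_n\|_\infty=O(n)$.

By \eqref{e:small}, $S1\le r+S\1_K$. Applying $r^{-n-1}S^n$, we obtain
$$
r^{-n-1}S^{n+1}1\le r^{-n}S^n1+f_{n+1}.
$$
Therefore $\|S^n\|_{\infty,\infty}=\|S^n1\|_\infty=O(n^2r^n)$, and so
$\rho_\infty\le r$.
\end{proof}

Since $0\le\beta(P_t)\le1$, we may define
\begin{equation}\label{e:star}
\lambda_*(X)=\sup_{t>0}\Big(-\frac1t\log\beta(P_t)\Big)\in[0,\infty].
\end{equation}

\begin{thm}\label{T:main}
Let $u\in\sF_e$ be bounded, let $F$ be bounded and symmetric, and assume
\eqref{e:H}. Then
$$
\lambda_\infty(X,u+\mu+F)=\min\{\lambda_2(X,u+\mu+F),\ \lambda_*(X)\}.
$$
Thus $\lambda_p$ is independent of $p\in[1,\infty]$ if and only if
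$\lambda_2\le\lambda_*(X)$.
\end{thm}

\begin{proof}
For each $t>0$, Lemma \ref{L:op} applied to $S_t$ and Theorem \ref{T:beta} give
$$e^{-t\lambda_\infty}\le\max\{e^{-t\lambda_2},\beta(P_t)\}.$$
Taking logarithms and then the supremum over $t$, we get
$\lambda_\infty\ge\min\{\lambda_2,\lambda_*(X)\}$. Conversely,
$$
\|S_t\|_{\infty,\infty}\ge\beta(S_t)=\beta(P_t)\ge e^{-t\lambda_*(X)}
\qquad\hbox{for all }t>0,
$$
so $\lambda_\infty\le\lambda_*(X)$. Both assertions now follow from
\eqref{e:order}.
\end{proof}

We can now read off the results of \cite{C4}. Part (i) below is Theorem 4.1
there, parts (ii) and (iii) are Theorem 4.2, and part (iv) is Theorem 4.3.

\begin{thm}\label{T:Chen}
Under the hypotheses of Theorem \ref{T:main}, the following hold.
\begin{description}
\item{\rm(i)} If $m(E)<\infty$ and $P_{t_0}$ is bounded from $L^2$ to
$L^\infty$ for some $t_0>0$, then $\lambda_p$ is independent of
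$p\in[1,\infty]$.
\item{\rm(ii)} $\lambda_\infty\ge\min\{\lambda_2,0\}$. In particular,
$\lambda_p$ is independent of $p\in[1,\infty]$ if $\lambda_2\le0$.
\item{\rm(iii)} Let $X$ be conservative. Suppose that $X$ is transient or, more
generally, that $m(E)=\infty$. If $\lambda_2>0$, then $\lambda_\infty=0$. Hence
$\lambda_p$ is independent of $p\in[1,\infty]$ if and only if $\lambda_2\le0$.
\item{\rm(iv)} If $1\in\K_\infty(X^{(1)})$, then $\lambda_p$ is independent of
$p\in[1,\infty]$.
\end{description}
\end{thm}

\begin{proof}
By Theorem \ref{T:main}, each part is a statement about $\lambda_*(X)$.

(i) If $B_n\downarrow\emptyset$, then
$\|P_{t_0}\1_{B_n}\|_\infty\le c\,m(B_n)^{1/2}\to0$. So $\beta(P_{t_0})=0$ and
$\lambda_*(X)=\infty$.

(ii) This is the inequality $\lambda_*(X)\ge0$.

(iii) If $X$ is conservative and $m(E)<\infty$, then $1\in\sF$ and
$\sE(1,1)=0$, so $X$ is not transient. We may therefore assume that
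$m(E)=\infty$. Take $K_n\uparrow E$ with $m(K_n)<\infty$. The function
$P_t\1_{K_n}$ is integrable, so its essential infimum is $0$. Since
$P_t\1_{K_n^c}=1-P_t\1_{K_n}$, it follows that $\|P_t\1_{K_n^c}\|_\infty=1$ for
all $n$ and $t$. Thus $\beta(P_t)=1$ for all $t$, and $\lambda_*(X)=0$.

(iv) Apply Lemma \ref{L:tail} to $\nu=m$, for which $A^\nu_t=t\wedge\zeta$. It
says that $t\,\|P_t\1_{B_n}\|_\infty\to0$ whenever $B_n\downarrow\emptyset$. So
$\beta(P_t)=0$ and $\lambda_*(X)=\infty$.
\end{proof}

\section{Examples}\label{S:5}

We compute $\lambda_*(X)$ in three cases. Concrete $u$, $\mu$ and $F$
satisfying \eqref{e:H} can be found in \cite[Section 5]{C4}.

\begin{example}[Stable processes and symmetric diffusions]
Rotationally symmetric stable processes and uniformly elliptic symmetric
diffusions on $\bR^n$ are conservative, and $m$ is Lebesgue measure. Hence
$\lambda_*(X)=0$ and $\lambda_\infty=\min\{\lambda_2,0\}$, in the recurrent as
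well as the transient case. Killing at a constant rate $\alpha$ multiplies
$\beta(P_t)$ by $e^{-\alpha t}$, and so changes $\lambda_*(X)$ to $\alpha$.
\end{example}

\begin{example}[Ornstein-Uhlenbeck process]
Here $m$ is a Gaussian probability measure on $\bR$. For $B_n=\{|y|>n\}$ we
have $P_t\1_{B_n}(x)\to1$ as $|x|\to\infty$. So $\beta(P_t)=1$, and again
$\lambda_\infty=\min\{\lambda_2,0\}$, although $m$ is finite.
\end{example}

\begin{example}[Brownian motion on a circle]
The hypotheses of Theorem \ref{T:Chen}(i) hold, so $\lambda_*(X)=\infty$. For
$u=0$, $F=0$ and $\mu=-m$ we have $\lambda_p=1$ for every $p$. Thus
conservativeness alone does not suffice in Theorem \ref{T:Chen}(iii).
\end{example}

\end{document}
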